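\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\cd{\overline{\mathbb D}}
\newcommand\cb{\overline{\mathbb B}}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Gscr{\mathscr{G}}
\newcommand\di{\partial}
\DeclareMathOperator\Area{Area}
\DeclareMathOperator\dist{dist}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

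\begin{center}
{\bf\LARGE Discs with finite area and dense boundary:\\[1mm] pseudoconvex domains and a fibration of the ball}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
We show that every smoothly bounded pseudoconvex domain $\Omega\Subset\C^n$, $n>1$, contains a properly embedded holomorphic disc of arbitrarily small area whose boundary curve is injectively immersed and dense in $b\Omega$. In $\C^2$ this property characterizes pseudoconvexity. We also construct a holomorphic submersion of the ball $\B^2$ onto the disc all of whose fibres are discs of almost minimal area that cluster at every point of the sphere. These results extend a theorem of Forstneri\v c on a single disc in the ball.

\medskip
\noindent{\bf Keywords}\ \ holomorphic disc, pseudoconvex domain, Bishop's equation, holomorphic fibration

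\smallskip
\noindent{\bf MSC (2020):}\ \ 32H02; 32H35, 32T27, 32V40

\smallskip
\noindent{\bf } }
\end{quote}

\section{Introduction}

Forstneri\v c \cite[Theorem 1.1]{F} constructed a properly embedded holomorphic disc of arbitrarily small area in the unit ball $\B^n\subset\C^n$ whose boundary curve is dense in the sphere. Whether the ball can be replaced by a strongly pseudoconvex domain was left open \cite[Problem 1.5]{F}. Our first result gives a positive answer for domains with smooth boundary, and it needs only weak pseudoconvexity. We write $\D$ for the open unit disc and $\T$ for its boundary. Smooth always means $\Cscr^\infty$.

\begin{theorem}\label{th:main}
Let $\Omega\subset\C^n$, $n>1$, be a bounded pseudoconvex domain with smooth boundary, and let $\epsilon>0$. There is a proper holomorphic embedding $F\colon\D\hookrightarrow\Omega$ with the following properties.
\begin{itemize}
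\item[\rm(a)] $\Area(F(\D))<\epsilon$.
\item[\rm(b)] $F$ extends to a smooth injective immersion $\cd\setminus\{1\}\to\overline\Omega$ transverse to $b\Omega$.
\item[\rm(c)] The curve $F(\T\setminus\{1\})$ is dense in $b\Omega$.
\end{itemize}
If $b\Omega$ is real analytic, then $F$ can be chosen holomorphic on a neighborhood of $\cd\setminus\{1\}$.
\end{theorem}

The case $\Omega=\B^n$ is the theorem of \cite{F}. We impose no finite type or Runge condition, and $b\Omega$ may contain Levi flat pieces. In dimension two, pseudoconvexity cannot be weakened.

\begin{corollary}\label{cor:char}
A bounded domain $\Omega\subset\C^2$ with smooth boundary is pseudoconvex if and only if it contains closed complex curves of arbitrarily small area whose closures contain $b\Omega$.
\end{corollary}

A second question in \cite[Sect.\ 1]{F} asks for a holomorphic fibration $\B^2\to\D$ by such discs. Its interest comes from a remark of Bracci, recorded there, that a negative answer would give an analytic route to the theorem of Koziarz and Mok \cite{KM} on equivariant submersions of balls. We show that finite area and density are no obstruction.

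\begin{theorem}\label{th:fib}
For every $\epsilon>0$ there is a holomorphic submersion $g\colon\B^2\to\D$ with $g(z_1,0)=z_1$ such that, for every $c\in\D$, the fibre $g^{-1}(c)$ is biholomorphic to $\D$, its closure contains $b\B^2$, and
\[
\Area(g^{-1}(c))\le\pi(1-|c|^2)+\epsilon .
\]
\end{theorem}

The area bound is optimal for each fibre, since a closed complex curve in $\B^2$ through $(c,0)$ has area at least $\pi(1-|c|^2)$; see \cite{BH}. By Meigniez \cite{M}, a surjective submersion whose fibres are diffeomorphic to $\R^2$ is a smooth fibre bundle, so $g$ is also a fibration in this sense.

The discs in \cite{F} have the further property of extending holomorphically across the sphere. This cannot be required of all fibres. Say that a curve $X\subset\B^2$ \emph{crosses the sphere} if there is a small smooth complex curve $Y$, meeting $b\B^2$ transversely at some point, such that $Y\cap\B^2\subset X$.

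\begin{proposition}\label{prop:no}
Let $g\colon\B^2\to\C$ be a holomorphic submersion such that the closure of some fibre contains $b\B^2$. Then the set of $c\in\C$ for which $g^{-1}(c)$ crosses the sphere is meagre.
\end{proposition}

Thus the fibration question has a positive answer for discs of finite area that cluster on the whole sphere, and a negative one if holomorphic extension is also demanded.

Let us compare these results with earlier ones. Globevnik and Stout \cite[Theorem VI.1]{GS} found proper discs of small area and prescribed cluster set in strongly pseudoconvex domains with real analytic boundary; their discs need not be embedded. Forstneri\v c, Globevnik and Stens\o nes \cite{FGS} embedded discs through any discrete subset of a pseudoconvex Runge domain. Such discs can cluster on the whole boundary, but neither their area nor their boundary regularity is controlled. Alarc\'on and Globevnik \cite{AG} found complete embedded curves in $\B^2$ with limit set $b\B^2$, and Alarc\'on and Forstneri\v c \cite{AF} foliated the ball by complete discs. Complete curves have infinite area.

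From \cite{F} we take the plan of repeatedly stretching an embedded disc along complex tangential arcs which avoid it. The stretching in \cite{F,GS} relies on the complexified arc lying outside the domain, and so on real analyticity and strong pseudoconvexity. We instead attach the stretched disc to $b\Omega$ by solving Bishop's equation \cite{B}. Thin attached discs along complex tangential curves go back to Tumanov \cite{T}. Here a thin piece has to be grafted onto a given disc, with control of area and injectivity. This is done in Lemma \ref{lem:stretch} by an estimate in M\"obius invariant seminorms. Pseudoconvexity enters that lemma only to show that the attached disc lies in $\Omega$.

For Theorem \ref{th:fib} an open set of fibres must be stretched at once, and no fibre may become disconnected. As in \cite{FGS,AF}, we deform a foliation by biholomorphic maps. Ours rotate a thin layer near a torus in the sphere along complex tangential torus knots, and they create no new tangencies between the fibres and the sphere (Lemma \ref{lem:twist}). Sections \ref{sec:twist} and \ref{sec:fib}, which treat fibrations, are independent of Sections \ref{sec:arcs}--\ref{sec:proof}.

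In higher dimensions the boundary of a disc generically misses such tori, and we leave the following question open.

\begin{problem}
Is there an analogue of Theorem \ref{th:fib} for submersions $\B^n\to\B^{n-1}$ with $n>2$?
\end{problem}

\section{Complex tangential arcs in general position}\label{sec:arcs}

Let $\Omega$ be as in Theorem \ref{th:main}. Its boundary is connected, by the Hartogs extension theorem. Fix a smooth function $\rho$ on $\C^n$ which is negative on $\Omega$, positive off $\overline\Omega$, and has $d\rho\ne0$ on $b\Omega$. Write $\di\rho_z(X)=\sum_j\rho_{z_j}(z)X_j$, and let $T^c=\ker\di\rho$ be the complex tangent bundle of $b\Omega$. An arc in $b\Omega$ is \emph{complex tangential} if it is tangent to $T^c$. Let $\Ascr^\infty$ denote the class of smooth maps on $\cd$ which are holomorphic in $\D$.

\begin{definition}
A \emph{good disc} is an embedding $f\colon\cd\to\C^n$ of class $\Ascr^\infty$ with $f(\D)\subset\Omega$ and $f(\T)\subset b\Omega$.
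\end{definition}

We recall a standard consequence of pseudoconvexity.

\begin{lemma}\label{lem:hopf}
If $f\in\Ascr^\infty$ satisfies $f(\cd)\subset\overline\Omega$, $f(\T)\subset b\Omega$ and $f(0)\in\Omega$, then $f(\D)\subset\Omega$, and $\di\rho_{f(\zeta)}(\zeta f'(\zeta))$ is real and positive for $\zeta\in\T$.
\end{lemma}

\begin{proof}
The Levi form of $\rho$ at $z\in\overline\Omega$, evaluated on $X\in\C^n$, is at least
\[
-C\bigl(|\rho(z)||X|^2+|X||\di\rho_z(X)|\bigr).
\]
On $b\Omega$ this follows by splitting off the component of $X$ in $T^c$, and elsewhere by comparison with a nearest boundary point. Hence $w=\rho\circ f\le0$ satisfies $\Delta w+C'|\nabla w|-C'w\ge0$. The strong maximum principle and Hopf's lemma show that $w<0$ in $\D$ and that $w$ has positive radial derivative on $\T$. Its tangential derivative on $\T$ vanishes.
\end{proof}

In particular, the boundary curve of a good disc is transverse to $T^c$.

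\begin{lemma}\label{lem:position}
Let $f$ be a good disc, $X$ a smooth section of $T^c$, and $\gamma_0\colon[0,1]\to b\Omega$ an embedded integral curve of $X$ with $\gamma_0(0)=f(1)$. Then $\gamma_0$ is a $\Cscr^1$ limit of smooth embedded complex tangential arcs $\gamma$ with $\gamma(0)=f(1)$ and $\gamma((0,1])\cap f(\T)=\varnothing$.
\end{lemma}

\begin{proof}
Put $Z=f(\T)$. Since $\gamma_0'(0)$ is not tangent to $Z$, there is $x_0>0$ such that all arcs issuing from $f(1)$ and $\Cscr^1$ close to $\gamma_0$ avoid $Z$ on $(0,x_0]$. Given finitely many sections $X_i$ of $T^c$ and smooth real functions $\psi_i$, define $\gamma_a$ by
\[
\gamma_a'(x)=X(\gamma_a(x))+\sum_i a_i\psi_i(x)X_i(\gamma_a(x)),\qquad \gamma_a(0)=f(1).
\]
Suppose that $x_1\in[x_0,1]$ and $\gamma_0(x_1)\in Z$. If $\psi_i\ge0$ has integral one and is supported just before $x_1$, then $\di\gamma_a(x_1)/\di a_i$ at $a=0$ is close to $X_i(\gamma_0(x_1))$. So $2n-2$ such terms give variations which, together with the tangent line of $Z$, span the tangent space of $b\Omega$. By compactness, finitely many terms make $(a,x)\mapsto\gamma_a(x)$ transverse to $Z$ for $x\in[x_0,1]$ and small $a$. By Sard's theorem, $\gamma_a|_{[x_0,1]}$ is transverse to $Z$ for almost every small $a$. It then misses $Z$, because $\dim b\Omega\ge3$.
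\end{proof}

The next lemma is a weak form of the known fact that a compact connected hypersurface in $\C^n$ is a single CR orbit; see J\"oricke \cite{J}. We include the short proof.

\begin{lemma}\label{lem:orbit}
A nonempty closed set $E\subset b\Omega$ which is invariant under the flows of all smooth sections of $T^c$ equals $b\Omega$.
\end{lemma}

\begin{proof}
Otherwise the frontier $E'$ of $E$ in $b\Omega$ is nonempty, compact and invariant. Let $\sigma=|z|^2$ attain its maximum over $E'$ at $p$. Choose a section $X$ with $X(p)\ne0$ and put $Y=JX$, where $J$ is the complex structure. We have $[X,Y](p)\in T^c_p$, since otherwise the Chow--Rashevskii theorem would make $p$ an interior point of $E$. By invariance of $E'$, the form $d\sigma$ vanishes on $T^c_p$, and $X^2\sigma\le 0$, $Y^2\sigma\le0$ at $p$. With $d^c\sigma=-d\sigma\circ J$ we obtain at $p$ the contradiction
\[
0<dd^c\sigma(X,Y)=X^2\sigma+Y^2\sigma+d\sigma(J[X,Y])\le0.\qedhere
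\]
\end{proof}

\section{A lemma on stretching discs}\label{sec:stretch}

We need a version of Bishop's equation which assumes no smallness in the variable $\zeta\in\T$. Let $\|\cdot\|$ be the norm of $L^2(\T)$ for normalized arc length.

\begin{lemma}\label{lem:bishop}
Let $H\colon\T\times\R\to\R$ be smooth and bounded together with each of its derivatives, and let $|\di H/\di v|\le1/2$. There is a unique $h=u+iv\in\Ascr^\infty$ with $v(0)=0$ and $u(\zeta)=H(\zeta,v(\zeta))$ on $\T$. Moreover:
\begin{itemize}
\item[\rm(a)] $\|h\|\le3\|H(\cdot,0)\|$, and the solutions for $H$ and $\tilde H$ satisfy $\|h-\tilde h\|\le3\sup|H-\tilde H|$.
\item[\rm(b)] If $I\subset\T$ is compact and $I'\subset\T$ is an open set containing it, then $\|h\|_{\Cscr^k(I)}$ is bounded in terms of $k$, $I$, $I'$, $\sup|H|$ and $\|H\|_{\Cscr^{k+1}(I'\times\R)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The conjugation operator $\mathcal T$ has norm one on $L^2(\T)$. Hence $v\mapsto\mathcal TH(\cdot,v)$ is a contraction, which gives a unique $L^2$ solution satisfying (a).

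For smooth $v$, the $k$-th derivative of $H(\cdot,v)$ along $\T$ is $H_vv^{(k)}+R_k$. Here $R_1$ is bounded, $|R_2|\le C(1+|v'|^2)$, and for $k\ge3$ the norm $\|R_k\|$ is bounded in terms of $\|v\|_{W^{k-1,2}}$. Since $\mathcal T$ commutes with differentiation, the iterates $v_j$ starting from $0$ satisfy
\[
\|v_{j+1}^{(k)}\|\le\tfrac12\|v_j^{(k)}\|+\|R_k(v_j)\|.
\]
This bounds $\|v_j'\|$. The inequality $\sup|\phi|^2\le C\|\phi\|(\|\phi\|+\|\phi'\|)$ with $\phi=v_j'$ then gives $\|R_2(v_j)\|\le C(1+\|v_j''\|^{1/2})$, which bounds $\|v_j''\|$. By induction the iterates are bounded in every $W^{k,2}$, so $h$ is smooth.

For (b), let $\psi$ be a cutoff function supported in $I'$. The commutator $[\psi,\mathcal T]$ has a smooth kernel, so
\[
\|\psi v^{(k)}\|\le\|\psi u^{(k)}\|+C\|u\|\le\tfrac12\|\psi v^{(k)}\|+\|\psi R_k\|+C\|u\|.
\]
Now repeat the induction with shrinking supports, using $\phi=\psi v'$ when $k=2$.
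\end{proof}

The following is the main result of this section.

\begin{lemma}\label{lem:stretch}
Let $f$ be a good disc and $\gamma\colon[0,1]\to b\Omega$ a smooth embedded complex tangential arc with $\gamma(0)=f(1)$ and $\gamma((0,1])\cap f(\T)=\varnothing$. There are good discs $f_j$ such that
\begin{itemize}
\item[\rm(i)] $f_j\to f$ with all derivatives on compact subsets of $\cd\setminus\{1\}$,
\item[\rm(ii)] $\Area(f_j(\D))\to\Area(f(\D))$, and
\item[\rm(iii)] $f_j(1)\to\gamma(1)$, and $\rho\circ f_j\to\rho\circ f$ uniformly on $\cd$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q=f(1)$ and write $h=u+iv$.

\smallskip
\emph{Step 1: a transverse field.} By Lemma \ref{lem:hopf} we can fix $t>0$ so small that
\[
\nu_0(\zeta)=\zeta f'(\zeta)-t\gamma'(0)
\]
satisfies $|\Im\di\rho_f(\nu_0)|<\frac12\Re\di\rho_f(\nu_0)$ on $\T$. Note that $\di\rho_q(\nu_0(1))>0$. Choose a smooth map $\nu\colon[0,1]\to\C^n$ with $\nu(0)=\nu_0(1)$ and $\di\rho_\gamma(\nu)>0$, and set
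\[
G(x,h)=\di\rho_{\gamma(x)+h\nu(x)}\bigl(\gamma'(x)+h\nu'(x)\bigr).
\]
Then $G(x,0)=0$. We have $2\Re G=\di_x\rho(\gamma+h\nu)$, and $\di_v\rho(\gamma+h\nu)=0$ at $h=0$, so $G_v(x,0)$ is purely imaginary. Replacing $\nu$ by $e^A\nu$ with a real function $A$ changes $G_v(x,0)$ into $e^A\bigl(G_v(x,0)+iA'\di\rho_\gamma(\nu)\bigr)$. A suitable $A$ with $A(0)=0$ therefore gives $G_v(x,0)\equiv0$. Since $\rho(\gamma+h\nu)=2u\,\di\rho_\gamma(\nu)+O(|h|^2)$, we get
\begin{equation}\label{eq:G}
|G(x,h)|\le C_0\bigl(|\rho(\gamma(x)+h\nu(x))|+|h|^2\bigr),\qquad x\in[0,1],\ |h|\le1.
\end{equation}

\emph{Step 2: the boundary as a graph.} For holomorphic polynomial maps $\Gamma,V\colon\C\to\C^n$ with $\Gamma(0)=q$ and $V(0)=\nu(0)$, put
\[
\Lambda(\zeta,w,h)=f(\zeta)+\Gamma(w)-q+h\bigl(\nu_0(\zeta)+V(w)-\nu(0)\bigr),\qquad r=\rho\circ\Lambda .
\]
For $d>0$ let
\[
I=\{\zeta\in\T:|\zeta-1|\le d\},\quad \Pi=\{w:\dist(w,[0,1])\le d\},\quad P=(\T\times d\cd)\cup(I\times\Pi).
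\]
There is $c_0>0$ such that, for every small $\eta>0$, we can choose $\Gamma$, $V$ and $d$ with the following properties for $|u|,|v|\le\eta$.
\begin{itemize}
\item[(A)] On $P$ we have $r_u>c_0$ and $|r_v|<r_u/2$, and $\pm r>0$ when $u=\pm\eta$.
\item[(B)] On $I\times\Pi$ we have $|\di r/\di w|<C_0(|r|+|h|^2)+\eta^2$.
\item[(C)] At each $w\in\Pi$, the values of $\Gamma,\Gamma',V,V'$ differ by less than $\eta$ from those of $\gamma,\gamma',\nu,\nu'$ at the nearest point of $[0,1]$.
\end{itemize}
Indeed, put $\gamma,\nu$ in place of $\Gamma,V$ and take $d=0$. Then $r=0$ for $h=0$, and (A) holds for small $\eta$ by the choice of $\nu_0$ and $\nu$. As $\di r/\di w=\di\rho_\Lambda(\Gamma'+hV')$, condition (B) is a consequence of \eqref{eq:G}. These strict inequalities on compact sets persist when we first approximate $\gamma,\nu$ by polynomials in $\Cscr^1([0,1])$ and then take $d>0$ small.

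By (A), for $(\zeta,w)\in P$ and $|v|\le\eta$ the equation $r=0$ has a unique solution $u=H(\zeta,w,v)\in(-\eta,\eta)$. The function $H$ is smooth, $H(\zeta,0,0)=0$, and $|H_v|\le1/2$. By (B),
\begin{equation}\label{eq:Hw}
|\nabla_wH|\le C_1\eta^2\quad\text{on } I\times\Pi\times[-\eta,\eta],
\end{equation}
where $C_1=2(2C_0+1)/c_0$ does not depend on $\eta$. We take $\eta$ so small that $24C_1\eta^2<\eta/2$, and keep $\eta,\Gamma,V,d$ fixed until Step 6.

\smallskip
\emph{Step 3: Bishop's equation.} For small $\alpha>0$ put
\[
\delta=e^{-1/\alpha},\qquad \xi(\zeta)=-\alpha\log(1+\delta-\zeta).
\]
On $\cd$ the function $\xi$ is injective and satisfies
\begin{equation}\label{eq:xi}
-\alpha\log3\le\Re\xi\le1=\xi(1),\quad |\Im\xi|<\frac{\pi\alpha}2,\quad \Re\xi'>0,\quad |\xi'|\le\frac\alpha\delta .
\end{equation}
As $\alpha\to0$, we have $\xi\to0$ locally uniformly on $\C\setminus[1,\infty)$. For small $\alpha$ it follows that $(\zeta,s\xi(\zeta))\in P$ for all $\zeta\in\T$ and $s\in[0,1]$.

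Fix a smooth function $\chi\colon\R\to(-\eta,\eta)$ such that $\chi(v)=v$ for $|v|\le\eta/2$, $|\chi'|\le1$, and $\chi'$ has compact support. Let $h_s$ be the solution given by Lemma \ref{lem:bishop} for
\[
H_s(\zeta,v)=H(\zeta,s\xi(\zeta),\chi(v)).
\]
By that lemma, $h_0=0$, and for fixed $\alpha$ the map $s\mapsto h_s\in\Cscr^1(\cd)$ is continuous. The lemma also shows that, as $\alpha\to0$ and uniformly in $s$,
\begin{equation}\label{eq:hto0}
h_s\to0\ \text{ in $L^2(\T)$, and with all derivatives on compact subsets of $\cd\setminus\{1\}$.}
\end{equation}

For $\zeta,\zeta'\in\T$ write $\triangle\phi=\phi(\zeta)-\phi(\zeta')$. We claim that $h_s=u+iv$ satisfies
\begin{equation}\label{eq:lip}
|\triangle u|\le K|\zeta-\zeta'|+C_1\eta^2|\triangle\xi|+\tfrac12|\triangle v|,
\end{equation}
with $K$ independent of $s$ and of small $\alpha$. If both points lie in $I$, this follows from \eqref{eq:Hw} and the convexity of $\Pi$. If both are at distance at least $d/2$ from $1$, then both values of $\xi$ lie in $d\cd$ and $|\triangle\xi|\le|\zeta-\zeta'|$, so it follows from the smoothness of $H$. In the remaining case $|\zeta-\zeta'|\ge d/2$, while $|\triangle u|\le2\eta$.

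\smallskip
\emph{Step 4: the uniform estimate.} Let $\omega_a$ be harmonic measure on $\T$ at $a\in\D$. We use the seminorms which occur in Garsia's norm on BMO,
\[
\|\phi\|_a^2=\frac12\iint|\triangle\phi|^2\,d\omega_a(\zeta)\,d\omega_a(\zeta').
\]
If $\phi\in\Ascr^\infty$, then $\|\phi\|_a^2=\sum_{k\ge1}|c_k|^2$, where the $c_k$ are the Taylor coefficients of $\phi\bigl(\frac{\zeta+a}{1+\bar a\zeta}\bigr)$. Hence
\[
(1-|a|^2)|\phi'(a)|\le\|\phi\|_a=\sqrt2\,\|\Re\phi\|_a=\sqrt2\,\|\Im\phi\|_a,\qquad \|\zeta\|_a^2=1-|a|^2.
\]
Apply Minkowski's inequality to \eqref{eq:lip} and absorb the last term into the left side. This gives
\begin{equation}\label{eq:bloch}
(1-|a|^2)|h_s'(a)|\le3K(1-|a|^2)^{1/2}+3C_1\eta^2\|\xi\|_a .
\end{equation}
By \eqref{eq:xi}, $\|\xi\|_a\le3\alpha$ and $\|\xi\|_a\le(\alpha/\delta)(1-|a|^2)^{1/2}$. We use the first bound for $|a|\le1-\delta^2$ and the second for larger $|a|$. Along every radius we obtain
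\[
\int_0^1\frac{\|\xi\|_a}{1-|a|^2}\,d|a|\le3\alpha\log\frac1{\delta^2}+2\alpha\le8 .
\]
Integrating \eqref{eq:bloch} therefore yields, for any $\varrho\in(0,1)$,
\[
\max_{\cd}|h_s|\le\max_{\varrho\cd}|h_s|+6K\sqrt{1-\varrho}+24C_1\eta^2 .
\]
Choose first $\varrho$ close to $1$ and then $\alpha$ small. By \eqref{eq:hto0} we get $|h_s|<\eta/2$ on $\cd$ for all $s$. Thus $\chi(v)=v$, and the discs
\[
F_s(\zeta)=\Lambda(\zeta,s\xi(\zeta),h_s(\zeta)),\qquad s\in[0,1],
\]
map $\T$ into $b\Omega$.

For small $\alpha$ we have $F_s(0)\in\Omega$ for all $s$. The set of $s$ with $F_s(\cd)\subset\overline\Omega$ is closed and contains $0$, since $F_0=f$. It is open by Lemma \ref{lem:hopf} and the $\Cscr^1$ continuity in $s$. It therefore contains $1$, and $F_1(\D)\subset\Omega$ by the same lemma.

\smallskip
\emph{Step 5: the area.} Consider the Douglas seminorm
\[
\|\phi\|_*^2=\frac1{4\pi}\iint\frac{|\triangle\phi|^2}{|\zeta-\zeta'|^2}\,|d\zeta|\,|d\zeta'| .
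\]
For $\phi\in\Ascr^\infty$ we have $\|\phi\|_*^2=\int_\D|\phi'|^2=2\|\Re\phi\|_*^2=2\|\Im\phi\|_*^2$. By \eqref{eq:xi}, $\|\xi\|_*^2=\Area(\xi(\D))=O(\alpha)$. Inequality \eqref{eq:lip} remains true if its first term on the right is replaced by $\min\{K|\zeta-\zeta'|,|\triangle u|\}$. After division by $|\zeta-\zeta'|$, this term is bounded by $K$ and tends to $0$ in measure, by \eqref{eq:hto0}. Absorbing the last term as before, we find $\|h_1\|_*\to0$. Since $\xi'$, $h_1'$ and $h_1$ tend to $0$ in $L^2(\D)$, we conclude that $F_1'\to f'$ in $L^2(\D)$ as $\alpha\to0$.

\smallskip
\emph{Step 6: the sequence $f_j$.} Take $\eta_j\to0$ with corresponding $\Gamma_j,V_j,d_j$. Then take $\alpha_j\to0$ so fast that the resulting maps $f_j=F_1$ satisfy (i) and $f_j'\to f'$ in $L^2(\D)$. From now on $\xi_j$ and $h_j$ denote the functions $\xi$ and $h_1$ used to define $f_j$. Thus $h_j\to0$ uniformly on $\cd$.

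Every sequence $\zeta_j\in\cd$ has a subsequence along which $(\zeta_j,\xi_j(\zeta_j))$ converges to a point $(\zeta,x)$ of
\[
P_0=(\cd\times\{0\})\cup(\{1\}\times[0,1]).
\]
By (C), $f_j(\zeta_j)$ then tends to $f(\zeta)+\gamma(x)-q$, where $\rho$ takes the value $\rho(f(\zeta))$. Together with $\xi_j(1)=1$ this proves (iii).

It remains to show that $f_j$ is an embedding for large $j$. If not, then along a subsequence there are points $\zeta_j,\zeta_j'\in\cd$ at which the divided difference $[f_j]$ vanishes. Here $[\phi]=(\phi(\zeta_j)-\phi(\zeta_j'))/(\zeta_j-\zeta_j')$, read as $\phi'(\zeta_j)$ if the points coincide. The map $(\zeta,x)\mapsto f(\zeta)+\gamma(x)-q$ is injective on $P_0$ by the hypothesis on $\gamma$. So we may assume that both sequences have the same limit $(\zeta,x)\in P_0$. By (i), $\zeta=1$.

Put $\lambda_j=[\xi_j]$ and $\mu_j=[h_j]$. As $\Re\xi_j'>0$ on the convex set $\cd$, we have $\Re\lambda_j>0$. The product rule for divided differences, condition (C), the convexity of $\Pi$, and $h_j\to0$ give
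\[
0=[f_j]=f'(1)+\lambda_j\gamma'(x)+\mu_j\nu(x)+o(1+|\lambda_j|+|\mu_j|).
\]
Dividing by $1+|\lambda_j|+|\mu_j|$ and passing to a limit, we obtain a nontrivial relation
\[
\kappa f'(1)+\lambda\gamma'(x)+\mu\nu(x)=0,\qquad \kappa\ge0,\quad \Re\lambda\ge0 .
\]
If $x>0$, then $|\lambda_j|\to\infty$, because the inverse $w\mapsto1+\delta_j-e^{-w/\alpha_j}$ of $\xi_j$ has derivative tending to $0$ uniformly near $x$. So $\kappa=0$. This is impossible, since $0\ne\gamma'(x)\in T^c$ and $\nu(x)\notin T^c$. If $x=0$, then $\nu(0)=f'(1)-t\gamma'(0)$, and the vectors $f'(1),\gamma'(0)$ are linearly independent over $\C$. Hence $\mu=-\kappa$ and $\lambda=-t\kappa$. Now $\Re\lambda\ge0$ forces $\kappa=\lambda=\mu=0$, a contradiction.
\end{proof}

We add what is needed when $b\Omega$ is real analytic. Take $\rho$ real analytic near $b\Omega$. Let $\rho^c(z,z')$ be its polarization, holomorphic in $z$ and antiholomorphic in $z'$ on an open neighborhood $W$ of $\{(p,p):p\in b\Omega\}$. A \emph{collar} is a finite union of sets
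\[
\{\varrho e^{i\theta}:1\le\varrho\le\varrho_0,\ \theta_0\le\theta\le2\pi-\theta_0\},\qquad \varrho_0>1,\quad 0<\theta_0<\pi .
\]
A good disc $f$ is \emph{regular} on a collar $A$ if it is holomorphic near $\cd\cup A$ and
\begin{equation}\label{eq:reg}
(f(\zeta),f(1/\bar\zeta))\in W,\qquad \di_z\rho^c(f(\zeta),f(1/\bar\zeta))\,f'(\zeta)\ne0\qquad(\zeta\in A).
\end{equation}
By Lemma \ref{lem:hopf}, a good disc holomorphic near $\cd$ is regular on all sufficiently thin collars.

\begin{lemma}\label{lem:analytic}
If $b\Omega$ is real analytic and the disc $f$ in Lemma \ref{lem:stretch} is regular on a collar $A$, then the $f_j$ can be chosen regular on $A$, with $f_j\to f$ uniformly on $A$.
\end{lemma}

\begin{proof}
Choose a collar $A'$ on which $f$ is regular, such that $A$ lies in the interior of $\cd\cup A'$. In Step 1 take $t$ so small that \eqref{eq:reg} holds on $A'$ with $\nu_0$ in place of $f'$. By the identity theorem, $\rho^c(f(\zeta),f(1/\bar\zeta))=0$ on $A'$. So $k\mapsto\rho^c(f(\zeta)+k\nu_0(\zeta),f(1/\bar\zeta))$ has a simple zero at $k=0$ for each $\zeta\in A'$.

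Keep $\eta,\Gamma,V$ fixed. By \eqref{eq:hto0} and Rouch\'e's theorem, for small $\alpha$ and $\zeta\in A'$ the equation
\[
\rho^c\bigl(\Lambda(\zeta,\xi(\zeta),k),F_1(1/\bar\zeta)\bigr)=0
\]
has a unique solution $k(\zeta)$ in a fixed small disc around $0$. It is continuous on $A'$, holomorphic in the interior, and tends to $0$ uniformly as $\alpha\to0$. By uniqueness it agrees on $A'\cap\T$ with the function $h_1$ of Step 3, so it continues $h_1$ holomorphically. For fixed $\alpha$ the same equation also continues $h_1$ across every point of $\T$, by (A) and the implicit function theorem. Thus $F_1$ is holomorphic near $\cd\cup A$, and $F_1\to f$ in $\Cscr^1(A)$ as $\alpha\to0$. It suffices to take $\alpha_j$ small enough in Step 6.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We first move the point $f(1)$ to an arbitrary place in $b\Omega$.

\begin{lemma}\label{lem:reach}
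Let $f$ be a good disc of area less than $\epsilon$, and let $U\subset b\Omega$ be open and nonempty. Given a compact set $K\subset\cd\setminus\{1\}$, an integer $k$ and $\delta>0$, there is a good disc $\tilde f$ with $\tilde f(1)\in U$ and
\begin{equation}\label{eq:near}
\Area(\tilde f(\D))<\epsilon,\qquad \|\tilde f-f\|_{\Cscr^k(K)}<\delta,\qquad \max_{\cd}|\rho\circ\tilde f-\rho\circ f|<\delta .
\end{equation}
If $b\Omega$ is real analytic and $f$ is regular on a collar $A$, we can also have $\tilde f$ regular on $A$ with $\max_A|\tilde f-f|<\delta$.
\end{lemma}

\begin{proof}
Let $\mathscr F$ be the family of good discs satisfying \eqref{eq:near}, together with the two extra conditions in the real analytic case. Let $E$ be the closure of $\{\tilde f(1):\tilde f\in\mathscr F\}$. It contains $f(1)$.

Let $X$ be a section of $T^c$ with flow $\phi_t$, and let $p\in E$ with $X(p)\ne0$. For small $t\ne0$, the arcs $x\mapsto\phi_{tx}(p')$, $x\in[0,1]$, are embedded for all $p'$ near $p$. Take $p'=\tilde f(1)$ with $\tilde f\in\mathscr F$. The inequalities defining $\mathscr F$ are strict, so Lemmas \ref{lem:position}, \ref{lem:stretch} and \ref{lem:analytic} give $\phi_t(p')\in E$. Letting $p'\to p$ we get $\phi_t(p)\in E$. Hence along any integral curve of $X$ the set of times spent in $E$ is open and closed. By Lemma \ref{lem:orbit}, $E=b\Omega$.
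\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $p\in b\Omega$ be a point farthest from the origin. Near $p$ the domain is strongly convex. For small $t>0$, a complex line through $(1-t)p$ orthogonal to $p$ cuts $\Omega$ transversely in a small smoothly bounded convex set. Its Riemann map is a good disc of area less than $\epsilon/2$, and it is holomorphic near $\cd$ if $b\Omega$ is real analytic.

Let $U_1,U_2,\dots$ be a basis of nonempty open sets for $b\Omega$. We construct good discs $f_k$ of area less than $\epsilon/2$ with $f_k(1)\in U_k$. Lemma \ref{lem:reach} provides $f_1$. Put $d_0=\delta_0=1$. Given $f_k$, pick $\zeta_k\in\T\setminus\{1\}$ with $f_k(\zeta_k)\in U_k$, and pick $0<d_k<d_{k-1}/2$ such that
\[
\zeta_k\in K_k:=\{\zeta\in\cd:|\zeta-1|\ge d_k\}.
\]
Choose $0<\delta_k<\delta_{k-1}/2$ such that every map $F$ with $\|F-f_k\|_{\Cscr^1(K_k)}\le2\delta_k$ has these properties:
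\begin{itemize}
\item $F$ is an injective immersion on $K_k$, and $d(\rho\circ F)\ne0$ on $K_k\cap\T$;
\item $F((1-d_k)\cd)\subset\Omega$ and $F(\zeta_k)\notin b\Omega\setminus U_k$.
\end{itemize}
In the real analytic case, also choose a collar $A_k\supset K_k\cap\T$ which contains the previous collars and on which $f_k$ is regular. Lemma \ref{lem:reach}, applied with $U_{k+1}$, $K_k$, $k$, $\delta_k$ and $A_k$, gives $f_{k+1}$.

The sequence $f_k$ converges with all derivatives on compact subsets of $\cd\setminus\{1\}$. Its limit $F$ maps $\T\setminus\{1\}$ to $b\Omega$ and has the listed properties for every $k$. This gives $F(\D)\subset\Omega$, (b) and (c). Fatou's lemma gives (a). The functions $\rho\circ f_k$ converge uniformly on $\cd$ and vanish on $\T$. Hence $\rho(F(\zeta))\to0$ as $|\zeta|\to1$, so $F\colon\D\to\Omega$ is proper and is an embedding. In the real analytic case the convergence is uniform on each $K_k\cup A_k$, and the interiors of these sets cover $\cd\setminus\{1\}$.
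\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
One implication follows from Theorem \ref{th:main}. Suppose that $\Omega=\{\rho<0\}\subset\C^2$ is not pseudoconvex. Then the Levi form is negative on $T^c_p$ for some $p\in b\Omega$. For large $\lambda$ and small $\beta,r>0$, put $\psi=e^{-\lambda\rho}-1$; then $\psi-\beta|z|^2$ is strongly plurisubharmonic on the ball $B(p,3r)$.

Let $X$ be a closed complex curve in $\Omega$ containing a point $a\in B(p,r)$. The function $\psi-\beta|z-a|^2$ is positive at $a$ and nonpositive on $b\Omega$. By the maximum principle on $X\cap B(a,r)$, it is positive at some $a'\in X$ with $|a'-a|=r$. So $\psi(a')>\beta r^2$, and hence $\dist(a',b\Omega)\ge r_0$ for a constant $r_0>0$ independent of $X$. Lelong's inequality gives $\Area(X)\ge\pi r_0^2$.
\end{proof}

\section{A lemma on twisting fibrations}\label{sec:twist}

From now on $\B=\B^2$, $S=b\B$, and $S_0=S\cap\{z_2=0\}$. The unit vector $L_z=(\bar z_2,-\bar z_1)$ spans the complex tangent line of $S$ at $z$. We write $Lg=dg(L)$.

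\begin{definition}
A function $g$ holomorphic near $\cb$ is \emph{admissible} if
\begin{itemize}
\item[(1)] $g-z_1$ vanishes to second order along $\{z_2=0\}$,
\item[(2)] $|Lg|\ge\kappa|z_2|$ on $S$ for some $\kappa>0$, and
\item[(3)] $dg\ne0$ on $\cb$, and $X_c(g)=g^{-1}(c)\cap\cb$ is diffeomorphic to $\cd$ for every $c\in\D$.
\end{itemize}
Its \emph{excess} is $e(g)=\sup_{c\in\D}\bigl(\Area(X_c(g))-\pi(1-|c|^2)\bigr)\ge0$.
\end{definition}

The function $z_1$ is admissible. Conditions (1) and (2) imply $|g|<1$ on $\cb\setminus S_0$. Indeed, $|g|$ attains its maximum only at points of $S$ where $Lg=0$, and these lie in $S_0$.

\begin{lemma}\label{lem:homotopy}
Let $g_s$, $0\le s\le s_0$, be a smooth family of holomorphic functions near $\cb$ satisfying {\rm(1)} and {\rm(2)}. If $g_0$ is admissible, then so is every $g_s$.
\end{lemma}

\begin{proof}
We have $dg_s\ne0$ on $S$. So $g_s$ has finitely many critical points in $\B$, and their number with multiplicities is the degree of the holomorphic gradient $S\to\C^2\setminus\{0\}$. This degree is independent of $s$, hence zero. The map $(s,z)\mapsto(s,g_s(z))$ from $[0,s_0]\times(\cb\setminus S_0)$ to $[0,s_0]\times\D$ is thus a proper submersion. By (2) it is also a submersion on $[0,s_0]\times(S\setminus S_0)$. By Ehresmann's theorem all its fibres are diffeomorphic.
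\end{proof}

Let $x=(x_1,x_2)$ be any unitary coordinates on $\C^2$. Let $a,b$ be coprime positive integers and $m=a+b$. Set
\[
\tau=b|x_1|^2-a|x_2|^2,\qquad T=S\cap\{\tau=0\}=S\cap\{|x_1|^2=a/m\}.
\]
We call $T$ a \emph{torus of order $m$}. Let $Q$ be the positive multiple of $x_1^ax_2^b$ with $\max_{\cb}|Q|=1$. On $S$, the modulus $|Q|$ is a function of $|x_1|^2$ with a unique maximum at $a/m$, which is nondegenerate. By homogeneity,
\begin{equation}\label{eq:quad}
\tau(x)^2+\dist(x,T)^2\le C(1-|Q(x)|),\qquad x\in\cb .
\end{equation}
The maps $R_tx=(e^{ibt}x_1,e^{-iat}x_2)$, $t\in\C$, preserve $Q$, and they are unitary for real $t$. Since $a$ and $b$ are coprime, the real orbits in $T$ are the level sets of $Q|_T$. As $Q(e^{i\theta}x)=e^{im\theta}Q(x)$, each of these orbits passes within $\pi/m$ of every point of $T$.

\begin{lemma}\label{lem:twist}
Let $g$ be admissible and let $T$ be a torus of order $m$ disjoint from $S_0$. For large $N$ there are admissible functions $g_N$ such that
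\begin{itemize}
\item[\rm(i)] $g_N\to g$ locally uniformly in $\B$,
\item[\rm(ii)] for every $c\in\D$ with $X_c(g)\cap T\ne\varnothing$, each point of $T$ is at distance less than $4/m$ from $g_N^{-1}(c)\cap\B$, and
\item[\rm(iii)] $\limsup_{N\to\infty}e(g_N)\le e(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
On $T$ we have $LQ=0$, $dQ\ne0$ and $Lg\ne0$, so $(g,Q)$ is locally biholomorphic there. Also $|Q|<1$ on $\cd\times\{0\}$ (in the coordinates $z$). Choose $\varrho>1$ and $\theta<1$ close to $1$ such that the following hold.
\begin{itemize}
\item $g$ is holomorphic and has no critical points near $\varrho\cb$.
\item $|Q|<\theta$ on $\Delta=\{|z_1|\le\varrho,\ z_2=0\}$.
\item $\cb\cap\{|Q|\ge\theta\}$ is covered by open balls $B_1,\dots,B_l\Subset\varrho\B$, on each of which $(g,Q)$ is bi-Lipschitz.
\end{itemize}
All constants below are independent of $N$, $s$ and $c$.

\smallskip
\emph{Step 1: the twist.} Put $\alpha=N^{-2/3}$ and $s_N=\tanh(4/\alpha)$. For $0\le s\le s_N$ define
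\[
\phi=\alpha\log\frac{1+sQ^N}{1-sQ^N},\qquad \Psi(x)=R_{\phi(x)}x .
\]
The map $\Psi$ is an automorphism of the neighborhood $\{s|Q|^N<1\}$ of $\cb$. It preserves $Q$ and $\phi$, and $\Psi^{-1}(y)=R_{-\phi(y)}y$. On $\cb$ we have $|\Re\phi|\le8$ and $|\Im\phi|<\pi\alpha/2$, so
\begin{equation}\label{eq:unitary}
R_\phi=R_{\Re\phi}+O(\alpha),\qquad \Psi(\cb)\subset(1+C\alpha)\B .
\end{equation}
On compact subsets of $\{|Q|<1\}$ the maps $\Psi^{\pm1}$ tend to the identity, and on a fixed neighborhood of $\Delta$ the error is $O(\theta^N)$.

We correct $g$ slightly in order to keep condition (1). Write $\Psi^{-1}=(p_1,p_2)$ in the coordinates $z$. Near $\Delta$ the curve $\{p_2=0\}$ is a graph $z_2=k(z_1)$ with $k=O(\theta^N)$. On $\varrho\B$ define
\[
G(z)=g(z)+(p_1-g)(z_1,k(z_1))+(z_2-k(z_1))\,\frac{\di(p_1-g)}{\di z_2}(z_1,k(z_1)).
\]
Then $G=g+O(\theta^N)$ by (1), and $G-p_1$ vanishes to second order on the graph. Hence $G\circ\Psi$ satisfies (1). It depends smoothly on $s$ and equals $g$ for $s=0$. We define $g_N=G\circ\Psi$ for $s=s_N$. Clearly (i) holds. For large $N$ the maps $(G,Q)$ are uniformly bi-Lipschitz on each $B_i$.

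\smallskip
\emph{Step 2: admissibility.} By Lemma \ref{lem:homotopy} it suffices to verify (2) for $G\circ\Psi$, for all $s\in[0,s_N]$. On a fixed neighborhood of $\cb\cap\{|Q|\le\theta\}$, the difference $G\circ\Psi-g$ tends to $0$ uniformly and vanishes to second order on $\{z_2=0\}$. So its differential is $o(1)|z_2|$ on $S\cap\{|Q|\le\theta\}$, and (2) holds there.

It remains to show that $L(G\circ\Psi)\ne0$ on the compact set $U=S\cap\{|Q|\ge\theta\}$. We may assume $s>0$. Let $x\in U$ and write $sQ(x)^N=e^{-w}$ with $w=u+iv$. Then $u>0$, and by \eqref{eq:quad}
\begin{equation}\label{eq:u}
N\tau^2\le CN(1-|Q|)\le Cu .
\end{equation}
Up to a unimodular factor, $L=(\bar x_2,-\bar x_1)$. Direct calculation gives
\[
d\phi=\frac{\alpha N}{\sinh w}\,\frac{dQ}Q,\qquad \frac{LQ}Q=-\frac\tau{x_1x_2},\qquad (ibx_1,-iax_2)=i\tau x+imx_1x_2L .
\]
With the real number $\beta=m\alpha N\tau$ we obtain
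\begin{equation}\label{eq:dPsi}
d\Psi_x(L)=\frac1{\sinh w}\,R_\phi\Bigl((\sinh w-i\beta)L-\frac{i\alpha N\tau^2}{x_1x_2}\,x\Bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:sinh}
|\sinh w-i\beta|\ge u/2 .
\end{equation}
If $|\cos v|\ge1/2$, this follows from the real part, which is $\sinh u\cos v$. Otherwise $|\sin v|\ge\sqrt3/2$. By \eqref{eq:u}, $\beta^2\le CN^{-1/3}u$, so $|\beta|\le\frac14\cosh u$ for large $N$. The imaginary part $\cosh u\sin v-\beta$ then has modulus at least $\frac12\cosh u\ge u/2$.

Since $|x_1x_2|$ is bounded below on $U$, formulas \eqref{eq:u}--\eqref{eq:sinh} show that $d\Psi_x(L)$ is a nonzero multiple of $R_\phi(L+O(\alpha))$. Put $x'=R_{\Re\phi}x\in U$. By \eqref{eq:unitary}, $\Psi(x)=x'+O(\alpha)$, and $R_\phi(L+O(\alpha))$ differs by $O(\alpha)$ from a unit complex tangent vector to $S$ at $x'$. On this vector $dG_{\Psi(x)}$ has modulus at least $\min_U|Lg|-o(1)>0$. Thus $g_N$ is admissible. From now on $s=s_N$.

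\smallskip
\emph{Step 3: proof of {\rm(ii)}.} Let $q\in X_c(g)\cap T$. Choose $\omega$ with $\omega^N=1$ and $|\omega-Q(q)|\le\pi/N$. For $\xi=t+i\sigma$ with $1\le t\le1+2\pi$ and $|\sigma|\le\alpha$, put
\[
Q_\xi=\omega\Bigl(\frac{\tanh(\xi/2\alpha)}{s_N}\Bigr)^{1/N}=\omega\exp\Bigl(-\frac2Ne^{-\xi/\alpha}(1+o(1))\Bigr).
\]
The expansion is uniform in $\xi$ because $1+2\pi<8$. Since $|\sigma/\alpha|\le1<\pi/2$, we have $|Q_\xi|<1$ for large $N$. Also $(c,Q_\xi)=(G,Q)(q)+O(1/N)$. The point $q$ lies in one of the balls $B_i$ at a distance from its boundary which is bounded below. So there is a point $y=q+O(1/N)$, depending continuously on $\xi$, with $G(y)=c$ and $Q(y)=Q_\xi$. By construction $\phi(y)=\xi$.

The point $x=R_{-\xi}y$ satisfies $\Psi(x)=y$ and
\[
\log|x_1/x_2|=\tfrac12\log(a/b)+m\sigma+O(1/N).
\]
As $N\alpha\to\infty$, for every $t$ there is $\sigma\in(-\alpha,\alpha)$ with $\tau(x)=0$. For this $\sigma$ we have $x/|x|\in T$, so $|x|^m=|Q(x)|=|Q_\xi|<1$. Thus $x\in\B$, $g_N(x)=c$, and $x=R_{-t}q+O(\alpha)$. The points $R_{-t}q$ fill a whole orbit, and (ii) follows.

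\smallskip
\emph{Step 4: proof of {\rm(iii)}.} It suffices to consider, along any subsequence, values $c_N\in\D$ converging to some $c\in\cd$, and to prove that
\begin{equation}\label{eq:limsup}
\limsup\Area(X_{c_N}(g_N))\le\Area(g^{-1}(c)\cap\cb).
\end{equation}
(For $|c|=1$ the right side is zero.) Let $Y_N=\Psi(X_{c_N}(g_N))$. This set lies in $G^{-1}(c_N)\cap(1+C\alpha)\B$. Since $G\to g$ on $\varrho\B$ and $dg\ne0$ there, $\limsup\Area(Y_N)$ is at most the right side of \eqref{eq:limsup}. On $Y_N$ we have $|d\Psi^{-1}(X)|\le(1+C\alpha)|X|+C|d\phi(X)|$, so
\[
\Area(X_{c_N}(g_N))^{1/2}\le(1+C\alpha)\Area(Y_N)^{1/2}+CI_N^{1/2},\qquad I_N=\int_{Y_N}\frac i2\,d\phi\wedge d\bar\phi .
\]
We show that $I_N\to0$. The part of $Y_N$ where $|Q|\le\theta$ contributes $o(1)$, since $d\phi\to0$ uniformly there. By \eqref{eq:unitary} the rest lies in $\bigcup B_i$. We cover it by the $2Nl$ pieces
\[
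Y_N\cap B_i\cap\{|Q|\ge\theta,\ |\arg(Q/\omega)|\le\pi/2N\},\qquad \omega^{2N}=1 .
\]
On each piece $Q$ is injective, hence so are $Q^N$ and $\phi$. The contribution of a piece is therefore the area of its image under $\phi$. The part of this image with $|\Re\phi|\le N^{-1/2}$ has area at most $2\pi\alpha N^{-1/2}=2\pi N^{-7/6}$.

Consider now the points $y$ of the piece with $|\Re\phi(y)|>N^{-1/2}$, and put $\delta=\exp(-N^{1/6})$. At these points $s_NQ^N=\tanh(\phi/2\alpha)=\pm1+O(\delta)$. Also $s_N=1-O(\delta)$, so $Q=\omega+O(\delta)$. As $(G,Q)$ is bi-Lipschitz, these points form a set of diameter $O(\delta)$. For each of them, $x=R_{-\phi(y)}y$ lies in $\cb$ and has $|Q(x)|\ge1-O(\delta)$. By \eqref{eq:quad}, $\dist(x,T)=O(\sqrt\delta)$. The identity
\[
m\Im\phi(y)=\log|x_1/x_2|-\log|y_1/y_2|
\]
now confines $\Im\phi(y)$ to an interval of length $O(\sqrt\delta)$. Since $|\Re\phi|\le8$, this part of the image has area $O(\sqrt\delta)$. Altogether $I_N\le o(1)+CN(N^{-7/6}+\sqrt\delta)\to0$.
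\end{proof}

\section{Proofs of Theorem \ref{th:fib} and Proposition \ref{prop:no}}\label{sec:fib}

\begin{proof}[Proof of Theorem \ref{th:fib}]
Let $\Gscr$ be the set of admissible $g$ with $e(g)<\epsilon$ and $g(0,\cdot)\not\equiv0$. It contains $z_1+tz_2^2$ for small $t>0$. Indeed, this function is admissible by Lemma \ref{lem:homotopy}, and its fibre over $c$ has area at most $\pi(1+4t^2)(1-|c|^2+2t)$. The closure $\overline\Gscr$ of $\Gscr$ in the Fr\'echet space $\mathscr O(\B)$ is a Baire space. For $k\ge2$ put $D_k=(1-1/k)\cd$, and consider two conditions on $g\in\overline\Gscr$.
\begin{itemize}
\item[(a$_k$)] There is $r\in(1-1/k,1)$ such that, for all $c\in D_k$, the set $g^{-1}(c)\cap r\cb$ contains no critical point of $g$, meets $rS$ transversely, and is diffeomorphic to $\cd$.
\item[(b$_k$)] For all $c\in D_k$ and $p\in S$ we have $\dist(p,g^{-1}(c)\cap\B)<1/k$.
\end{itemize}
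Condition (a$_k$) is open by compactness and Ehresmann's theorem. For the same reason it holds for every admissible $g$, with $r$ close to $1$. Condition (b$_k$) is open by compactness and Hurwitz's theorem. We claim that every $g\in\Gscr$ is a limit of elements of $\Gscr$ satisfying (b$_k$).

Say that a fibre \emph{straddles} the torus $T=S\cap\{|x_1|^2=a/m\}$ if it meets both of the open sets $\B\cap\{|x_1|^2>a/m\}$ and $\B\cap\{|x_2|^2>b/m\}$. This is an open condition on $(g,c)\in\overline\Gscr\times\D$. For admissible $g$, the maximum principle shows that $X_c(g)$ straddles $T$ exactly when its boundary has points on both sides of $T$ in $S$. The boundary is connected, so it then meets $T$.

Let $g\in\Gscr$ and $(c,p)\in D_k\times S$. The boundary of $X_c(g)$ does not lie in a complex line through the origin. Otherwise $X_c(g)$ would be a linear disc through $0$, and (1) would give $c=0$ and $g(0,\cdot)\equiv0$. So this boundary contains two points with distinct images under the Hopf map $S\to\mathbb{CP}^1$. There are round circles in $\mathbb{CP}^1$ which separate these images, miss the image point of $S_0$, and pass as close as we like to the image of $p$. Every round circle is given by an equation $|x_1|^2=\mathrm{const}$ on $S$ in suitable unitary coordinates. Approximating the constant by a reduced fraction $a/m$ with $m>8k$, we find a torus of order $m$ which misses $S_0$, is straddled by $X_c(g)$, and has distance less than $1/2k$ from $p$.

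By compactness there are finitely many tori $T_i$ of order greater than $8k$, disjoint from $S_0$, and compact sets $K_i\subset\D$ with the following properties.
\begin{itemize}
\item All fibres of $g$ over $K_i$ straddle $T_i$.
\item For every $(c,p)\in D_k\times S$ there is $i$ with $c\in K_i$ and $\dist(p,T_i)<1/2k$.
\end{itemize}
Apply Lemma \ref{lem:twist} to $T_1,T_2,\dots$ in turn. After the $i$-th step, every fibre over $K_i$ has distance less than $1/2k$ from every point of $T_i$. This is an open condition in $\overline\Gscr$. So by taking $N$ large at each step we remain in $\Gscr$ and close to $g$, keep all the straddling conditions, and keep the results of the earlier steps. The final function satisfies (b$_k$), which proves the claim.

By Baire's theorem some $g\in\overline\Gscr$ satisfies (a$_k$) and (b$_k$) for all $k$. We have $g(z_1,0)=z_1$ and $|g|\le1$, hence $g(\B)=\D$. By the conditions (a$_k$), $g$ is a submersion and each fibre is exhausted by an increasing sequence of closed discs. The fibre is thus connected and simply connected. Being bounded, it is biholomorphic to $\D$. By the conditions (b$_k$) its closure contains $S$. Finally, each compact part of $g^{-1}(c)$ is a smooth limit of parts of fibres $X_c(\tilde g)$ with $\tilde g\in\Gscr$, which gives the area bound.
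\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:no}]
Denote the coordinates, taken in either order, by $(z,w)$. Consider the following countably many data: discs $\Delta_0\subset\Delta$ and $\Delta_1\Subset\Delta_2$ with rational centres and radii, a rational point $z_*\in\Delta$, and an integer $k\ge1$. We require that $\Delta_0\times\Delta_2\subset\B$ and that the map $(g,z)$ be injective on $\Delta_0\times\Delta_2$. To such data we associate the set $E$ of all $c$ for which there is a holomorphic function $\phi_c\colon\Delta\to2\cd$ with
\[
\phi_c(\Delta_0)\subset\overline\Delta_1,\qquad g(z,\phi_c(z))=c\ \text{ on }\Delta_0,\qquad |(z_*,\phi_c(z_*))|\ge1+1/k .
\]
Each $E$ is closed by Montel's theorem. If $g^{-1}(c)$ crosses the sphere, then $c$ belongs to one of these sets. To see this, write the crossing curve locally as a graph over $z$, and note that $\di g/\di w\ne0$ on its part in $\B$ because $dg\ne0$. It therefore suffices to show that no $E$ contains an open disc $U$.

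Suppose that one does. Put $\Phi(c,z)=(z,\phi_c(z))$ on $U\times\Delta$. On $U\times\Delta_0$ this is the inverse of $(g,z)$, so it is holomorphic there with nonzero Jacobian. By Vitali's theorem $\Phi$ is continuous on $U\times\Delta$. The integral of $\phi_c(z)\,dc$ over a closed curve in $U$ is holomorphic in $z\in\Delta$ and vanishes on $\Delta_0$, hence everywhere. By Morera's theorem $\Phi$ is holomorphic on $U\times\Delta$.

Let $O$ be the component of $\Phi^{-1}(\B)$ containing $U\times\Delta_0$. Then $g\circ\Phi=c$ on $O$, and $O$ misses a neighborhood of $U\times\{z_*\}$. The set where the Jacobian of $\Phi$ is nonzero is connected and dense in $U\times\Delta$, so it contains a boundary point of $O$. This point is mapped to some $p\in S$, and $\Phi$ has a corresponding local inverse on a ball $V$ around $p$. As $V\cap\B$ is connected, the inverse maps it into $O$. Hence $g|_{V\cap\B}$ extends to a holomorphic submersion on $V$, namely the first component of the inverse. The closure of any fibre of $g$ then meets $V$ in a subset of a complex curve, so it cannot contain $V\cap S$. This contradicts the hypothesis.
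\end{proof}

\end{document}
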